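# The complexity of equivalence for finite-valued streaming string transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equivalence of finite-valued copyless streaming string transducers (SSTs) is known to be decidable, with elementary complexity for k-valued SSTs. We show that equivalence of k-valued SSTs is EXPSPACE-complete when k is part of the input. For each fixed number of registers, equivalence is EXPSPACE-complete under the promise of finite valuedness alone, and PSPACE-complete when k is fixed or unary. These two results also hold for classical one-way transducers. We prove that the maximal finite valuedness of a copyless SST is doubly exponential in its size. Finally, we show that equivalence of finite-valued SSTs remains decidable without the copyless restriction.

## 1. Introduction

Write T(w) for the set of outputs of a transducer T on input w. We call T *k-valued* if |T(w)| ≤ k for all w, and *finite-valued* if this holds for some k. Write S ⊆ T if S(w) ⊆ T(w) for all w.

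### Previous results

Muscholl and Puppis [MP] proved that equivalence of finite-valued copyless SSTs is decidable, with no complexity bound. Filiot, Jecker, Löding, Muscholl, Puppis and Winter [F+] decomposed k-valued SSTs into k single-valued ones and deduced that their equivalence problem has **elementary** complexity. To my knowledge this is the best previous upper bound. They also showed that finite valuedness is decidable in PSPACE. Equivalence was known to be in PSPACE for single-valued SSTs and for explicit unions of deterministic SSTs [AD].

For finite-valued one-way transducers, equivalence is decidable [CK], in fact in doubly exponential time [W93], and in exponential time for fixed k [dS]. Their valuedness is at most exponential [W90]. I know of no previous lower bound above PSPACE for any of these equivalence problems.

For copyful SSTs, equivalence was known to be decidable in the single-valued case [FR, BDSW].

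### New results

**Theorem 1.** Equivalence of finite-valued copyless SSTs has the following complexity, where k is a promised bound on the valuedness.

| Registers | k in unary | k in binary | No bound supplied |
|---|---|---|---|
| Any fixed number m ≥ 1 | PSPACE-complete | EXPSPACE-complete | EXPSPACE-complete |
| Unrestricted | EXPSPACE-complete | EXPSPACE-complete | EXPSPACE-hard, in 2EXPSPACE |

The first row also holds for one-way transducers, and its first entry holds for every fixed k ≥ 1. The whole table holds for inclusion S ⊆ T, with the restrictions on valuedness and registers imposed only on T.

The upper bounds follow from the next two theorems.

**Theorem 2.** Given copyless SSTs S and T and a number k ≥ 1, where T is k-valued and has m registers, one can decide S ⊆ T in space polynomial in $|S|+|T|+(k+1)^m$.

**Theorem 3.** A finite-valued copyless SST of size s with m registers is $2^{s^{O(m^2)}}$-valued. Conversely, for every n ≥ 1 there is a finite-valued copyless SST of size $O(n^2)$ that has $2^{2^n-1}$ outputs on some input.

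The last result removes the copyless hypothesis from the theorem of [MP].

**Theorem 4.** Inclusion S ⊆ T is decidable for copyful SSTs whenever T is finite-valued. The same holds for nondeterministic transducers with polynomial register updates over ℚ. In particular, equivalence is decidable for finite-valued transducers of either kind.

Two gaps remain for copyless SSTs with unrestricted registers. One is the last entry of the table. The other is the case of a fixed k ≥ 2, which we place only between PSPACE and EXPSPACE.

### Ideas used from elsewhere

Numerical encodings of words and chains of ideals are standard in this area [SMK, BDSW]. Section 3 uses a triangular-matrix argument in the style of Frankl [Fr], and maintains a basis as in Tzeng's algorithm [Tz]. In Section 4, skeletons and the pattern of three parallel runs come from [F+, W90], and we apply Jecker's Ramsey theorem [J]. The last step of Section 6 follows the test-set scheme of [CK].

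## 2. Definitions and encoding

An SST has finite input and output alphabets Σ and Γ, finitely many states, some of them initial or final, and registers $x_1,\dots,x_m$ with m ≥ 1. It has finitely many transitions (q,a,f,q′). Here a ∈ Σ, and the *update* f maps each register to a word of registers and output letters. Each final state carries an output expression, which is also such a word.

Registers start empty. A transition changes the valuation ν to ν∘f, where both maps are extended to morphisms fixing Γ. A run is *initial* if it starts in an initial state, *final* if it ends in a final state, and *accepting* if it is both. An accepting run outputs the value of the expression at its last state.

The SST is *copyless* if every register occurs at most once in $f(x_1)\cdots f(x_m)$ for each update f, and at most once in each output expression. **SSTs are copyless until Section 6.** The model of [MP] differs only in replacing output expressions by a transition on an end marker.

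A *one-way transducer* has one register x, and all its updates and output expressions have the form xv with v ∈ Γ\*. The size |T| ≥ 2 is the number of symbols in an explicit description of T.

Identify Γ with the nonzero digits in base b = |Γ|+1 ≥ 2. Let num(v) be the number written v, and put $\mathrm{sh}(v)=b^{|v|}$. The map num is injective, so we identify outputs with their numbers. We have

$$\mathrm{num}(uv)=\mathrm{num}(u)\,\mathrm{sh}(v)+\mathrm{num}(v),\qquad \mathrm{sh}(uv)=\mathrm{sh}(u)\,\mathrm{sh}(v).\tag{1}$$

Represent each register by its pair (num, sh). Valuations become points of $\mathbb Z^{2m}$, and updates become polynomial maps with integer coefficients.

Let $\mathcal P_k$ be the space of polynomials of total degree at most k in each of the m pairs of variables. Its dimension is

$$d=\binom{k+2}{2}^m\le (k+1)^{2m}.$$

By (1) and copylessness, the following hold over ℚ and modulo every prime.

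* The output of a final run β, as a function of its starting valuation, is a polynomial in $\mathcal P_1$. We denote this polynomial by β too.
* $\mathcal P_k$ is closed under composition with updates. Indeed, each old pair contributes to at most one new pair, and does so with degree at most one.

Let $\mathcal A(u,q)$ be the set of valuations reached in state q by initial runs of T on u. Let $\mathcal B(q,v)$ be the set of polynomials of final runs from q on v. Then

$$T(uv)=\bigcup_q\{\beta(a):a\in\mathcal A(u,q),\ \beta\in\mathcal B(q,v)\}.\tag{2}$$

## 3. Proof of Theorem 2

Put s = |S|+|T| and h = (k+1)d. A *counterexample* is a word w with S(w) ⊈ T(w).

### 3.1 Representatives

**Lemma 5.** There are subsets $\mathcal A'(u,q)\subseteq\mathcal A(u,q)$ and $\mathcal B'(q,v)\subseteq\mathcal B(q,v)$, each of size at most h, such that (2) holds with these subsets for all u and v. The first subset does not depend on v, and the second does not depend on u.

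*Proof.* Each point defines an evaluation functional on $\mathcal P_k$. Choose $\mathcal A'$ so that its functionals form a basis of the span of those of $\mathcal A$. Then $|\mathcal A'|\le d$, and a member of $\mathcal P_k$ that vanishes on $\mathcal A'$ vanishes on $\mathcal A$.

Associate with β the tuple $(1,\beta,\dots,\beta^k)\in\mathcal P_k^{k+1}$. Choose $\mathcal B'$ so that its tuples form a basis of the span of those of $\mathcal B$. Then $|\mathcal B'|\le h$.

Fix u, q and v. Let $F(Y)=\sum_jF_jY^j$ be the product of Y−z over the distinct values z = β(a) with $a\in\mathcal A'$ and $\beta\in\mathcal B'$. These values lie in T(uv), so deg F ≤ k.

For $\beta\in\mathcal B'$, the polynomial $F(\beta)\in\mathcal P_k$ vanishes on $\mathcal A'$, hence on $\mathcal A$. Now fix $a\in\mathcal A$. The linear form $(g_0,\dots,g_k)\mapsto\sum_jF_jg_j(a)$ vanishes on the tuples of $\mathcal B'$, hence on those of $\mathcal B$. So every value β(a) with $a\in\mathcal A$ and $\beta\in\mathcal B$ is a root of F. ∎

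### 3.2 Short counterexamples

**Lemma 6.** A shortest counterexample has length less than $L=s(h+1)^{2s}3^{s^2h^2}$.

*Proof.* Let w be a shortest counterexample. Fix an accepting run of S on w whose output is not in T(w). For 0 ≤ i ≤ |w|, write $w=u_iv_i$ with $|u_i|=i$. Let $y_i$ be the valuation of the fixed run at position i, and let $\gamma_i$ be the polynomial of its remaining part.

Colour i by the state of this run at i, together with the sizes of $\mathcal A'(u_i,q)$ and $\mathcal B'(q,v_i)$ for all states q of T. There are at most $s(h+1)^{2s}$ colours.

Fix one colour. For each position i of that colour, enumerate the two sets as $(a_{i,q,r})_r$ and $(\beta_{i,q,t})_t$. The index ranges do not depend on i. Define a square matrix on these positions by

$$W_{ij}=\prod_{q,r,t}\bigl(\beta_{j,q,t}(a_{i,q,r})-\gamma_j(y_i)\bigr).$$

By Lemma 5, $W_{ij}=0$ exactly when $\gamma_j(y_i)\in T(u_iv_j)$. Thus $W_{ii}\ne0$. If i < j, then $\gamma_j(y_i)\in S(u_iv_j)$ and $u_iv_j$ is shorter than w, so $W_{ij}=0$. Hence W has full rank.

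Let S have m′ registers. Expanding β and γ into monomials shows that each factor of the product, as a matrix in (i,j), has rank at most $3^m+3^{m'}\le3^s$. There are at most $sh^2$ factors, and rank is submultiplicative under entrywise products. So each colour has at most $3^{s^2h^2}$ positions. ∎

### 3.3 The algorithm

Suppose that |w| < L and z ∈ S(w)∖T(w). Outputs on w have at most sL letters. The nonzero integer $\prod_{z'\in T(w)}(z-z')$ therefore has at most $ksL\log_2b$ prime divisors. Consequently some prime p with O(log(ksL)) bits satisfies

$$z\not\equiv z'\pmod p\quad\text{for all }z'\in T(w).\tag{3}$$

This number of bits is polynomial in s and h.

The following nondeterministic algorithm detects non-inclusion. It guesses a prime p of this size and a polynomial $F\in\mathbb F_p[Y]$ of degree at most k. It then guesses an input and a run of S, one letter at a time, storing the current state of S and its valuation modulo p.

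For each state q of T it also stores a set $A_q$ of at most d points of $\mathbb F_p^{2m}$. After a prefix u, the invariant is:

> $A_q$ is contained in the reduction of $\mathcal A(u,q)$ modulo p, and every member of $\mathcal P_k$ over $\mathbb F_p$ that vanishes on $A_q$ vanishes on that whole reduction.

Initially $A_q$ consists of the initial valuation if q is initial, and is empty otherwise. To process a letter, apply all transitions on that letter to the stored points. At each target state, use Gaussian elimination to keep points whose evaluation functionals form a basis of the resulting span.

This preserves the invariant. If $g\in\mathcal P_k$ vanishes on the new set at q′, it vanishes on all the computed images at q′. For each transition (q,a,f,q′) on the current letter, the composition of g with the update lies in $\mathcal P_k$ and vanishes on the old $A_q$. It therefore vanishes on the whole reduction of $\mathcal A(u,q)$.

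The algorithm accepts if both of the following hold modulo p:

* S is in a final state, and F is nonzero at its output.
* For each final state q of T, with output polynomial $o_q$, the polynomial $F(o_q)$ vanishes on $A_q$.

Since $F(o_q)\in\mathcal P_k$, the second condition says exactly that F vanishes modulo p on all outputs of T. So acceptance implies non-inclusion. Conversely, given (3), the choice $F=\prod_{z'\in T(w)}(Y-z')$ leads to acceptance.

The space used is polynomial in s and h. Savitch's theorem completes the proof of Theorem 2. ∎

## 4. Proof of Theorem 3

Fix a finite-valued SST T of size s with m registers.

### 4.1 Types

The *regular D-length* of a finite monoid is the largest λ for which it has distinct elements $e_1=1,e_2,\dots,e_\lambda$ with $e_ie_j=e_{\max(i,j)}$ for all i and j.

**Jecker's theorem** [J, Theorems 1 and 2]. *If M has regular D-length λ, then every sequence of $(N|M|^4)^\lambda$ elements of M contains N consecutive nonempty factors with the same idempotent product. The monoid of r×r Boolean matrices has regular D-length $(r^2+r+2)/2$.*

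A run with updates $f_1,\dots,f_t$ induces the update $f_1\circ\dots\circ f_t$. Erasing the output letters from this update gives the run's *skeleton*. A nonempty run from p to q with skeleton g has *type* (p,g,q).

Let M consist of all triples (p,g,q) with g a copyless update without output letters, together with a zero and a new identity. Set (p,g,q)(q,g′,r) = (p,g∘g′,r), and let the product be zero when the middle states differ. Types multiply under concatenation of runs. A skeleton can be built by placing or omitting each register in turn, with at most 2m choices each time. Hence

$$|M|\le s^2(2m)^m+2=s^{O(m)}.$$

Let g be an idempotent skeleton. Call a register x *persistent* if g(x) ≠ ε. For such x, **the word g(x) contains x and no other persistent register**. Indeed, g(g(x)) = g(x) ≠ ε, so g(x) contains a persistent register. For any such register y, the word g(y) is a nonempty factor of g(x), and copylessness forces y = x.

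Suppose that idempotent skeletons satisfy g′ = g′∘g = g∘g′. Then every register persistent for g′ is persistent for g. If the two sets of persistent registers agree, then g′(x) = g(g′(x)) = g(x) for each persistent x, so g′ = g.

It follows that M has regular D-length at most m+3. A strict chain in M³ descends in some coordinate at each step, so M³ has regular D-length at most 3m+9. Put

$$\ell=(4|M|^{12})^{3m+9}=s^{O(m^2)}.$$

Jecker's theorem gives:

**(R)** Every sequence of at least ℓ elements of M, or of M³, contains four consecutive nonempty factors with the same idempotent product.

### 4.2 Runs as linear maps

For an initial run α ending in q, let $h_\alpha$ be the function that maps each final run β from q to the numerical output of αβ. Let $H_q$ be the ℚ-span of these functions. It has dimension at most $3^m$, because the polynomials β lie in $\mathcal P_1$.

A run σ from p to q defines a linear map $[\sigma]:H_p\to H_q$ by $(h[\sigma])(\beta)=h(\sigma\beta)$. In particular, $h_\alpha[\sigma]=h_{\alpha\sigma}$. **Maps act on the right**, so [σσ′] = [σ][σ′].

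If σ and σ′ have the same endpoints and [σ] = [σ′], then replacing σ by σ′ in an accepting run preserves its output.

By finite dimensionality, the matrix entries of [σ] are fixed linear combinations of the outputs of ασβ, for finitely many fixed pairs (α,β). Finite valuedness therefore gives a constant K with the following property. Its value will not enter our bounds.

**(F)** For all p, q and u, the runs from p to q on u define at most K different maps.

Call a sequence of linear maps $(U_t)_{t\ge0}$ *tame* if its matrix entries are polynomials in $b^t$. Composition with fixed maps preserves tameness. Two tame sequences that agree infinitely often agree for all t ≥ 0.

**Lemma 7.** Let A and B be runs of the same idempotent type.

1. The sequence $[A(BA)^t]$ is tame.
2. im[BA] = im[A]. Consequently [BA] restricts to an automorphism of im[A], and [BA]V = 0 implies [A]V = 0 for any linear map V.

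*Proof.* Fix α and β such that αAβ is accepting. After $\alpha A(BA)^t$, every nonpersistent register holds a constant word determined by A. Each further BA therefore adds fixed words on the left and right of each persistent register. So the output of $\alpha A(BA)^t\beta$ has the form $u_0v_1^tu_1\cdots v_r^tu_r$ for all t ≥ 0. For v ≠ ε,

$$\mathrm{sh}(v^t)=(b^t)^{|v|},\qquad \mathrm{num}(v^t)=\mathrm{num}(v)\frac{(b^t)^{|v|}-1}{b^{|v|}-1}.$$

Together with (1), this proves part 1.

If h[ABA] = 0, then $h[A(BA)^t]=0$ for all t ≥ 1, and by tameness also for t = 0. Thus rank[A] = rank[ABA] ≤ rank[B]. By symmetry, all runs of this type have the same rank. Since im[BA] ⊆ im[A], the two images are equal.

Applying this with AB in place of B gives im[ABA] = im[A]. Hence [BA] maps im[A] onto itself. The last assertion follows from the equality of images. ∎

**Lemma 8.** Suppose that X, μ, μ′ and Z have the same idempotent type, and that μ and μ′ read the same word. Then [XμZ] = [Xμ′Z].

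*Proof.* By Lemma 7, these two maps restrict to automorphisms G and G′ of im[Z]. By (F), two of the maps $G^iG'^{\,K-i}$, 0 ≤ i ≤ K, coincide. Hence $G^r=G'^{\,r}$ for some r ≥ 1.

The tame sequences $[Z(X\mu Z)^t]$ and $[Z(X\mu'Z)^t]$ thus agree at all multiples of r, and so at t = 1. This gives [ZX]([μZ]−[μ′Z]) = 0. Lemma 7(2) lets us cancel the first Z. ∎

The next lemma treats two possibly different idempotent types.

**Lemma 9.** Let τ and τ′ be idempotent types of loops at p and q, respectively. Call a word *good* if it has both a run of type τ and a run of type τ′. Let X and Z be runs on good words, of types τ and τ′ respectively, and let u be good. As μ ranges over the runs from p to q on u, the map [XμZ] takes at most $s^{3\ell}$ values.

*Proof.* Choose X′ of type τ′ on the input of X, and Z′ of type τ on the input of Z. Put I = im[Z].

A *bridge* is a triple π = (λ,μ,ν) of runs on a common word, where λ has type τ, μ goes from p to q, and ν has type τ′. Define

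$$\Lambda_\pi=[X\lambda Z'],\qquad Y_\pi=[X\mu Z],\qquad N_\pi=[X'\nu Z]|_I.$$

The three runs displayed read the same word. The map $Y_\pi$ has image in I, and $N_\pi$ is an automorphism of I by Lemma 7. Put $c_\pi=Y_\pi N_\pi^{-1}$.

*Step 1: $c_\pi$ takes at most K values over all bridges.*

Take bridges $\pi_1,\dots,\pi_{K+1}$, and abbreviate their subscripts to 1,…,K+1. The maps

$$\Lambda_1\cdots\Lambda_{i-1}Y_iN_{i+1}\cdots N_{K+1}\qquad(1\le i\le K+1)$$

come from runs from p to q on a single word, so two of them coincide. Multiply on the right by $(N_1\cdots N_{K+1})^{-1}$. We find that two of the maps

$$d_i=\Lambda_1\cdots\Lambda_{i-1}\,c_i\,(N_1\cdots N_{i-1})^{-1}$$

coincide.

For fixed $\pi_1,\dots,\pi_{i-1}$, different values of $c_i$ give different $d_i$. This is clear for i = 1. For i > 1, a difference of two values of $c_i$ has the form [X]V, and $\Lambda_1\cdots\Lambda_{i-1}$ is the map of a run of type τ, so Lemma 7(2) applies.

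If c took more than K values, we could therefore choose the bridges successively to make all the $d_i$ distinct. This is a contradiction.

*Step 2: every value of c is attained by a bridge of length less than ℓ.*

View a bridge as a word of triples of transitions. Its nonempty factors have types in M³. Let A and B each be a triple of runs on a common word, and suppose they have the same idempotent type in M³. If π′Aπ″ is a bridge, then so is $\pi_t=\pi'A(BA)^t\pi''$ for every t ≥ 0.

By Step 1, $c_{\pi_t}$ equals some fixed c infinitely often. Both sides of the equation $Y_{\pi_t}=cN_{\pi_t}$ are tame, so it holds for all t. Thus replacing A by ABA, or conversely, preserves the value of c.

If A, B and C have the same idempotent type, the replacements

$$ABC\ \longrightarrow\ AB(CAC)=\bigl(A(BC)A\bigr)C\ \longrightarrow\ AC$$

therefore preserve c. By (R), any bridge of length at least ℓ can be shortened in this way. This proves Step 2.

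There are at most $s^{3\ell}$ bridges of length less than ℓ. Finally, fix λ and ν on u. Then $N_\pi$ is fixed, and $[X\mu Z]=c_\pi N_\pi$ takes at most $s^{3\ell}$ values. ∎

### 4.3 Counting outputs

The empty input has at most s outputs. Fix a nonempty input w.

Order the transitions. Call a nonempty run *basic* if it is a single transition, or if it is lexicographically least among the runs with its input and type. Each word has at most κ = |M|+s basic runs. Nonempty factors of basic runs are basic, since replacing a factor by a smaller one with the same input and type preserves the overall input and type.

Let $\{0,|w|\}\subseteq P\subseteq\{0,\dots,|w|\}$. A *P-run* is an accepting run on w whose pieces between consecutive positions of P are basic. Enlarging P preserves this property.

**Lemma 10.** Every P-run has the same output as a P′-run for some P′ ⊆ P with |P′| ≤ ℓ.

*Proof.* If there are at least ℓ pieces, (R) gives four consecutive nonempty groups of pieces $X,\mu_1,\mu_2,Z$ with the same idempotent type. Replace $\mu_1\mu_2$ by the least run with its input and type. By Lemma 8 the output is unchanged. We can now delete the positions of P inside $\mu_1\mu_2$, of which there is at least one. Repeat. ∎

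Choose P of minimum size such that every member of T(w) is the output of a P-run. Such sets exist, since the set of all positions is one. For each z ∈ T(w), Lemma 10 gives a set $P_z\subseteq P$ of size at most ℓ and a $P_z$-run $\rho_z$ with output z. Counting these sets and runs gives

$$|T(w)|\le(|P|\kappa)^\ell.\tag{4}$$

It remains to bound |P|. For a nonempty word u, let θ(u) ⊆ M consist of zero and the types of all runs on u. Then θ(uv) = θ(u)θ(v). Set

$$R=\ell^8\kappa^2s^{3\ell},\qquad J=R\ell+2\ell^2+2.$$

**Lemma 11.** There are no positions $t_0<\dots<t_J$ in P such that the J factors of w between them all have the same idempotent image under θ.

*Proof.* Suppose there are, and call these factors *blocks*. Every nonempty concatenation of consecutive blocks has that same image.

Fix z ∈ T(w). Divide the first ℓ² blocks into ℓ windows of ℓ blocks each. At most ℓ−2 positions of $P_z$ differ from 0 and |w|, so some window has none in its interior. On that window $\rho_z$ is basic.

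By (R), $\rho_z$ therefore has a basic factor X of idempotent type between positions $t_i$ and $t_j$, with i < j ≤ ℓ². In the same way it has a basic factor Z of idempotent type between $t_{i'}$ and $t_{j'}$, with J−ℓ² ≤ i′ < j′. Write

$$\rho_z=\alpha X\mu Z\beta.$$

The inputs of X, μ and Z have the same image under θ, so all three are good for the types of X and Z.

Give z the *signature* (i, j, i′, j′, X, Z, [XμZ]). By Lemma 9, at most R signatures occur. Choose one representative output for each. In every $\rho_z$, replace μ by the middle part of the run of its representative. This preserves all outputs.

Let $P^*\subseteq P$ consist of the positions of P outside the open interval $(t_{\ell^2},t_{J-\ell^2})$, together with the sets $P_z$ of the representatives. Each modified run is a $P^*$-run. Indeed, $P^*$ contains $t_j$, $t_{i'}$, all positions of P on the two unchanged parts, and all cuts needed for the new middle part.

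Inside the open interval, $P^*$ has at most Rℓ positions, whereas P has at least J−2ℓ²−1 = Rℓ+1. This contradicts the minimality of P. ∎

Put r = |M|. Send a subset Θ of M to the Boolean matrix whose (x,y) entry is 1 exactly when y ∈ xΘ. This map is multiplicative, and it is injective because the row of the identity records Θ. Apply Jecker's theorem to the matrices of the |P|−1 factors of w delimited by P. By Lemma 11,

$$|P|\le\bigl(J\,2^{4r^2}\bigr)^{(r^2+r+2)/2}.$$

The quantities r, κ, ℓ and log J are all $s^{O(m^2)}$. So (4) gives $|T(w)|\le2^{s^{O(m^2)}}$.

### 4.4 A doubly exponential example

For $1\le j<2^n$, let $r_j\in\{1,\dots,n\}$ be the position of the lowest 1-bit of j. This is the *ruler sequence* 1,2,1,3,1,2,1,…. Between any two equal terms there is a larger term.

Take one state, input alphabet {1,…,n}, registers $x_0,\dots,x_n$, and output expression $x_0\cdots x_n$. On letter j, simultaneously set

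$$x_j:=x_0\cdots x_{j-1},\qquad x_i:=\varepsilon\quad(0<i<j),\qquad x_0:=\text{a guessed bit},$$

and leave the other registers unchanged. We always have $|x_0|\le1$ and $|x_j|\le2^{j-1}$ for j ≥ 1, so this SST is finite-valued.

On the ruler sequence, $x_j$ is empty whenever j is read, so no bit is discarded. The output lists the $2^n-1$ guessed bits in a fixed order. This gives $2^{2^n-1}$ outputs and completes the proof of Theorem 3. ∎

## 5. Lower bounds and proof of Theorem 1

We use the standard EXPSPACE-complete problem of tiling a corridor of exponential width (see [vEB]). An instance consists of a finite set of tiles, horizontal and vertical compatibility relations, a first tile, a last tile, and n ≥ 1 in unary. It asks for a compatible tiling of a rectangle with $2^n$ columns and any positive number of rows, with the prescribed tiles in its first and last cells.

Encode a rectangle row by row. Write each cell as its tile followed by its n-bit column address, and end each row with #. A *candidate* is the code of a rectangle that satisfies all requirements except possibly vertical compatibility.

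The non-candidates are recognized by an NFA of polynomial size. It guesses one of these errors:

* a wrong format, a wrong first or last tile, or a horizontal incompatibility;
* a row that does not start at address $0^n$, or does not end exactly at its first address $1^n$;
* consecutive addresses in a row, and a bit violating the rule that a bit flips exactly when all lower bits were 1.

A *clash* is a pair of cells in consecutive rows, in arbitrary columns, whose tiles are vertically incompatible. An automaton of polynomial size can guess a clash. It selects two incompatible tiles, each followed by n bits, with exactly one # between them. A candidate is a solution exactly when no clash has equal addresses.

In both reductions we build S and T such that S ⊆ T exactly when there is no solution. Since S ⊆ T holds exactly when S∪T and T are equivalent, this also gives hardness of equivalence.

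**Proposition 12.** Inclusion and equivalence of k-valued SSTs are EXPSPACE-hard with k in unary, even with a one-letter output alphabet.

*Proof.* Let S output ε on every input. Let T be the union of two components. The first outputs ε on non-candidates. The second guesses a clash and outputs $a^\delta$, where δ is the Hamming distance between its two addresses.

The second component uses an output register o and registers $x_{i,0},x_{i,1}$ for 1 ≤ i ≤ n. On reading the i-th bit c of the first address, it sets $x_{i,1-c}:=a$. On reading the i-th bit c′ of the second address, it sets $o:=o\,x_{i,c'}$ and $x_{i,c'}:=\varepsilon$. These updates are copyless, and append a to o exactly when c ≠ c′.

All outputs of T and S∪T lie in $\{\varepsilon,a,\dots,a^n\}$, so we can take k = n+1. Moreover, ε ∉ T(w) exactly when w encodes a solution. ∎

For one-way transducers we compare addresses differently, by inserting them into a list of all equal pairs. The difficulty is to allow every insertion point in the intended list while bounding the number of choices on *all* inputs. The next lemma does this.

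Call a word over {1,…,n} *safe* if none of its letters equals the maximum of the preceding letters, where the empty maximum is 0. A deterministic automaton with O(n) states recognizes the safe words.

**Lemma 13.** Every suffix of the ruler sequence is safe. Every word over {1,…,n} has at most $2^n$ safe suffixes, including the empty one.

*Proof.* The first claim holds because equal ruler terms have a larger term between them.

For the second, use induction on n, the case n = 0 being immediate. Safe words contain n at most once, and their prefixes are safe. By induction, at most $2^{n-1}$ safe suffixes avoid n. Any other safe suffix has the form y n y′, where this n is the last occurrence in the word. It is determined by y, which is a safe suffix of the maximal n-free factor immediately before that occurrence. This gives at most $2^{n-1}$ further suffixes. ∎

**Proposition 14.** Inclusion and equivalence of finite-valued one-way transducers are EXPSPACE-hard, even if a bound on the valuedness is supplied in binary.

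*Proof.* Introduce new letters ⟨1⟩,…,⟨n⟩, called *markers*, and a separator ¢. Let $c_j$ consist of two copies of the n-bit address j, and put

$$D=c_0\langle r_1\rangle c_1\langle r_2\rangle\cdots\langle r_{2^n-1}\rangle c_{2^n-1}.$$

An NFA of polynomial size recognizes the words different from D. It guesses a format error, a wrong first or last block, a bit at which the halves of a block differ, or an error in a factor c⟨r⟩c′. In such a factor, address bits below r must change from 1 to 0, bit r must change from 0 to 1, and higher bits must stay the same.

Call an input *proper* if it has the form D¢x¢D with x a candidate. The improper inputs are thus also recognized by an NFA of polynomial size.

Let S output the longest ¢-free prefix of its input. Let $T=T_0\cup T_1$, where $T_0$ is S restricted to improper inputs. The transducer $T_1$ accepts only inputs y¢x¢y′ with exactly two separators, and acts as follows.

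1. It copies a prefix of y that is empty or ends with a marker. It checks that the markers in the rest of y form a safe word.
2. It guesses a clash in x and copies its two addresses.
3. It copies a suffix of y′ that is empty or begins with a marker. It checks that the markers in this suffix form a safe word.

These are one-way transducers of polynomial size. On any input, Lemma 13 allows at most $2^n$ choices in each of steps 1 and 3. Step 2 produces at most $2^{2n}$ different words. Hence both T and S∪T are $(2^{4n}+1)$-valued.

On improper inputs, inclusion holds because of $T_0$. On a proper input, S outputs D. By Lemma 13, the outputs of T are exactly the words

$$(\text{prefix of }D\text{ before }c_j)\ \ e\,e'\ \ (\text{suffix of }D\text{ after }c_{j'}),$$

where j and j′ are arbitrary and e, e′ are the addresses of a clash. If such a word equals D, then $ee'=c_j$, so e = e′. Conversely, if both addresses equal j, choosing j′ = j produces D.

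Thus S ⊆ T exactly when every candidate has a clash with equal addresses, that is, when there is no solution. ∎

**Proof of Theorem 1.** Equivalence amounts to two inclusions. In Theorem 2, the quantity $(k+1)^m$ is polynomial in the input size when m is fixed and k is fixed or unary. It is at most exponential when m is arbitrary and k is unary or binary.

If no bound is supplied, take k from Theorem 3. Then $(k+1)^m$ is exponential for fixed m and doubly exponential in general. This gives all the upper bounds.

PSPACE-hardness follows from NFA inclusion and equivalence, by making all outputs empty. Propositions 12 and 14 give the remaining lower bounds. ∎

## 6. Proof of Theorem 4

A *polynomial transducer* has finitely many states, finitely many registers over ℚ, and finitely many initial configurations. Its finitely many transitions each read a letter and apply a polynomial map to the registers. Its final states carry output polynomials. By (1), copyful SSTs are a special case. We keep the notation $\mathcal A$ and $\mathcal B$, and equation (2) still holds.

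We use the following standard fact [BDSW].

**Lemma 15.** For each state q of a polynomial transducer, one can compute finitely many final runs from q whose polynomials generate the same ideal as the polynomials of all final runs from q.

*Proof.* Let $I_q^j$ be generated by the polynomials of final runs from q of length at most j. Then $I_q^{j+1}$ is generated by the output polynomial of q, if any, and by the polynomials g∘f, for transitions (q,a,f,q′) and $g\in I_{q'}^j$.

Hence, once $I_q^j=I_q^{j+1}$ for all q, the ideals never change again. This happens by Hilbert's basis theorem, and Gröbner bases detect it. ∎

Let S and T be polynomial transducers, with T finite-valued.

**Step 1: compute a bound on the valuedness.** For k = 1,2,…, run k+1 independent copies of T on the same input. If their outputs are $o_0,\dots,o_k$, output $\prod_{i<j}(o_i-o_j)$. Then T is k-valued exactly when all outputs of this product transducer are zero. This can be tested by evaluating the generators from Lemma 15 at the initial configurations. The search terminates because T is finite-valued.

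**Step 2: bound the number of relevant valuations.** Give T two copies x, x′ of its registers, both updated by the same transition, and output the difference of their two outputs. The polynomials of its final runs are β(x)−β(x′).

Lemma 15 computes a number h and, for each q, at most h final runs $\beta_i$ from q with the following property. If $\beta_i(a)=\beta_i(a')$ for all i, then β(a) = β(a′) for every final run β from q.

For fixed u, each $\beta_i$ takes at most k values on $\mathcal A(u,q)$, since these values are outputs on a single input. Choose one valuation for each tuple $(\beta_i(a))_i$ that occurs. This gives a subset $\mathcal A'(u,q)$ of size at most $k^h$ such that

$$\beta(\mathcal A'(u,q))=\beta(\mathcal A(u,q))\quad\text{for every final run }\beta\text{ from }q.\tag{5}$$

**Step 3: compute a test length.** A *shape* consists of a state p of S and a number $n_q\in\{0,\dots,k^h\}$ for each state q of T. There are finitely many shapes.

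For a given shape, take a vector y of variables for the registers of S, and vectors $x_{q,i}$, $1\le i\le n_q$, for the registers of T. For a final run γ of S from p, with input v, define

$$\Phi_\gamma=\prod_q\ \prod_{i=1}^{n_q}\ \prod_{\beta\in\mathcal B(q,v)}\bigl(\beta(x_{q,i})-\gamma(y)\bigr).$$

Let $\mathcal J^j$ be the ideal generated by the $\Phi_\gamma$ with γ of length at most j. By Hilbert's basis theorem and Gröbner bases, we can compute N such that $\mathcal J^N=\mathcal J^{N+1}$ for every shape.

We claim that a shortest counterexample to S ⊆ T has length at most N. Otherwise write it as uv with |v| = N+1. Let αγ be an accepting run of S on uv, split after u, whose output is not in T(uv). The configuration reached by α and the sets $\mathcal A'(u,q)$ determine a shape and a value ξ for its variables.

Let γ′ be any final run of S from the last state of α, and let v′ be its input. By (2) and (5),

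$$\Phi_{\gamma'}(\xi)=0\iff\text{the output of }\alpha\gamma'\text{ belongs to }T(uv').$$

By minimality of uv, this holds whenever |v′| ≤ N. Hence all of $\mathcal J^N=\mathcal J^{N+1}$ vanishes at ξ. In particular $\Phi_\gamma(\xi)=0$, which contradicts the choice of αγ.

It therefore suffices to compare the finite sets S(w) and T(w) for all words w of length at most N. ∎
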